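# Safe Policy Learning without Lipschitz Constants in Regression Discontinuity Designs with Many Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing methods for safely revising cutoffs in multi-cutoff regression discontinuity designs need Lipschitz constants that the analyst must supply. We show that with many groups no such constants are needed, provided that the groups' outcome trends are parallel in distribution. Treatment effects, and their dependence on the trends, are unrestricted. Among all rules that map a group's observed regression function to a new policy, the maximin rule maximizes the apparent gain minus an optimal transport price. We learn this price from placebo comparisons and prove finite-sample safety without smoothness assumptions. We then determine the minimax regret relative to the maximin value. With $k$ groups per cutoff and $n$ units per group, it is of order $k^{-1/2}+n^{-1/2}$ for cutoff rules. The first term becomes $k^{-1/s}$ for rules with $s\ge3$ switch points and $1/\log k$ for randomized cutoffs. For a fixed number of cutoffs, our bounds match within a logarithmic factor for every VC class.

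## 1 Introduction

A regression discontinuity (RD) design reveals the effect of a program at its eligibility cutoff. Deciding where the cutoff should be requires effects elsewhere. When groups face different cutoffs, each group's missing outcomes can be extrapolated from those of other groups. Zhang, Ben-Michael and Imai (2022), henceforth ZBI, use this idea to learn cutoffs that are safe, meaning that they do not reduce welfare relative to the status quo.

Their guarantee assumes known Lipschitz constants for the differences between groups. Their application involves 506 such constants, calibrated by a heuristic that their theory does not cover. A rigorous way to choose them is the first open problem they list. Some further assumption is necessary, because valid inference generally cannot adapt to unknown smoothness (Low, 1997; Armstrong and Kolesár, 2018).

We address this problem for designs with many groups, such as schools, districts or application rounds. We assume that a group's unobserved trend has the same *distribution* as the corresponding trend in groups where it is observed. The data then reveal how large extrapolation errors tend to be. They do not reveal which groups have the large errors, and these may be exactly the groups that appear to gain most from a new cutoff.

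We obtain three results.

1. **The best safe rule.** Theorem 1 gives the exact maximin gain over all measurable rules that tailor a policy to a group's observed regression function. The optimal rule replaces the Lipschitz penalty by a price on policies.
2. **Finite-sample safety.** Theorems 2 and 3 show that an estimated price gives a policy that is safe with a prescribed probability and approaches the maximin gain. The regression functions need not be continuous.
3. **Optimal rates.** Theorem 4 and its corollaries give lower bounds for all procedures, safe or not. Although each group is described by an entire function, the rate depends only on the metric entropy of the policy class. Cutoff rules attain the parametric rate, whereas randomized cutoffs admit only a logarithmic one.

**Related work.** Cattaneo et al. (2021) extrapolate in multi-cutoff designs by assuming constant differences between groups. This corresponds to a degenerate trend distribution in our model. ZBI relax that assumption deterministically, and we relax it stochastically. Neither relaxation implies the other. Bertanha (2020) uses many cutoffs under restrictions on effect heterogeneity. Yata (2021) and Qiu and Stoye (2026) study minimax regret choice between two policies over a specified parameter space. Assumptions like ours appear in difference-in-differences (Conley and Taber, 2011; Callaway and Li, 2019), where they serve inference and the identification of quantile effects.

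Our decision problem involves known marginal distributions with an unknown coupling. Its closest predecessor is Manski (1998), who studies treatment choice with binary covariates and outcomes observed separately; see also Cross and Manski (2002). Transport duality is a standard tool for bounding parameters in such problems (Galichon and Henry, 2026). Ji, Lei and Spector (2023) use the fact that any dual solution gives a valid bound, as we do. Theorem 1 is also related to transport characterizations of the convex order (Gozlan et al., 2017; Wiesel and Zhang, 2023).

Our upper bound uses the principle of Hundrieser, Staudt and Munk (2024) that an empirical transport problem is only as complex as the simpler of its two spaces. Here that space is the policy class. The resulting rates differ from the root-$n$ rates for VC classes in Kitagawa and Tetenov (2018) and Athey and Wager (2021). To our knowledge, the maximin rule, its safety guarantee and the lower bounds are new.

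**Organization of the paper.** Section 2 describes the design, and Section 3 solves the population problem. Section 4 gives the learning procedure. Section 5 states its guarantees and the lower bounds, and Section 6 concludes. Proofs are in the Appendix.

## 2 Problem setup and notation

### 2.1 The RD design with many groups

The running variable $X$ lies in $[0,1]$. Group $g$ has a cutoff $c_g$ and follows the status quo policy $\tilde\pi_g(x)=1\{x\ge c_g\}$. Its mean potential outcome under treatment $w\in\{0,1\}$ is $m_g(w,x)$. Its *observed curve* is $\tilde m_g(x)=m_g(\tilde\pi_g(x),x)$. As in ZBI, a policy affects outcomes only through treatment.

We treat the cutoffs and score densities as fixed, and the curves as random elements of $L^1[0,1]$.

**Assumption 1 (Sampling).** Groups are independent. Given its curves, group $g$ supplies $n$ i.i.d. observations $(X_{gi},Y_{gi})$ with $|Y_{gi}|\le1$ and regression function $\tilde m_g$. The density $f_g$ of $X_{gi}$ is known and satisfies $1/\kappa\le f_g\le\kappa$.

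Treatment may be changed on a window $\mathcal W=[\underline c,\bar c)\subset[h,1-h]$, where $h>0$ is fixed. There are $Q$ *target groups* $g=1,\dots,Q$, with $c_g\in[\underline c,\bar c]$. There are also two sets of $k$ *reference groups*. Those in $\mathcal R_1$ have cutoffs at most $\underline c$, and those in $\mathcal R_0$ have cutoffs at least $\bar c$. Thus a group in $\mathcal R_w$ receives treatment $w$ throughout the window. A group may be both a target and a reference.

### 2.2 Group-specific policy learning

A policy is a function $\pi:\mathcal W\to[0,1]$ giving the probability of treatment. The policy class $\Pi$ is compact in $L^1(\mathcal W)$. It contains the constants $\mathbf 0$ and $\mathbf 1$ and every $\tilde\pi_g$. The main example is the class of *cutoff rules* $1\{x\ge c\}$ with $c\in[\underline c,\bar c]$.

The gain in group $g$ from policy $\pi$, and the overall gain from $\boldsymbol\pi=(\pi_1,\dots,\pi_Q)$, are
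$$
\Delta_g(\pi)=\int_{\mathcal W}(\pi-\tilde\pi_g)\{m_g(1,\cdot)-m_g(0,\cdot)\}f_g,
\qquad
\Delta(\boldsymbol\pi)=\frac1Q\sum_{g=1}^Q\Delta_g(\pi_g).
$$
For a function $z$ on $\Pi$, write
$$
\Phi(z)=\max_{\pi\in\Pi}z(\pi),\qquad \|z\|=\max_{\pi\in\Pi}|z(\pi)|.
$$
We will often use $|\Phi(z)-\Phi(z')|\le\|z-z'\|$.

## 3 Safe policy learning through optimal transport

### 3.1 Policy value decomposition

Within the window, $m_g(w,\cdot)$ is missing on a set $D_{gw}$. It is observed on an adjacent anchor interval $A_{gw}$:
$$
D_{g1}=[\underline c,c_g),\quad A_{g1}=[c_g,c_g+h),\qquad
D_{g0}=[c_g,\bar c),\quad A_{g0}=[c_g-h,c_g).
$$
For a function $u$, define its *trend* relative to the anchor, and the associated contrast, by
$$
T_{gw}u(x)=\frac1h\int_{A_{gw}}u-u(x)\quad(x\in D_{gw}),
\qquad
\Gamma_{gw}(\pi;u)=\int_{D_{gw}}|\pi-\tilde\pi_g|\,(T_{gw}u)\,f_g.
$$
Adding and subtracting the anchor averages gives
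$$
\Delta_g=G_g-L_{g0}-L_{g1},\tag{1}
$$
where
$$
G_g(\pi)=\sum_{w}\Gamma_{gw}(\pi;\tilde m_g),\qquad L_{gw}(\pi)=\Gamma_{gw}(\pi;m_g(w,\cdot)).
$$

The *apparent gain* $G_g$ is what we would obtain by extrapolating each anchor average as a constant. It depends only on the observed curve. The *extrapolation loss* $L_{gw}$ depends on the unobserved trend $U_{gw}=T_{gw}m_g(w,\cdot)$. The same calculation in a reference group $r\in\mathcal R_w$ gives a *placebo loss* $L^r_{gw}(\pi)=\Gamma_{gw}(\pi;\tilde m_r)$.

### 3.2 Partial identification and the maximin rule

**Assumption 2 (Parallel trends in distribution).** For every target $g$, every $w$ and every $r\in\mathcal R_w$, the trends $U_{gw}$ and $T_{gw}\tilde m_r$ have the same distribution.

For example, this holds if $m_g(w,x)=a_{gw}+Z_g(w,x)$, where the law of $Z_g(w,\cdot)$ does not depend on $g$. The levels $a_{gw}$, and hence the treatment effects, may depend arbitrarily on the cutoff and on $Z_g$.

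Under Assumptions 1 and 2, $|U_{gw}|\le2$. The functions $G_g$, $L_{gw}$ and $L^r_{gw}$ are therefore bounded by 2 and are $\ell$-Lipschitz in $\|\pi-\pi'\|_1$, where $\ell=2\kappa$. This uses only the boundedness of outcomes and densities.

A *rule* for group $g$ is a measurable map $\varphi$ from observed curves to $\Pi$. A law for the group's curves is *compatible* if it gives $\tilde m_g$, $U_{g0}$ and $U_{g1}$ their true marginal distributions. A planner who knew those distributions could guarantee
$$
V_g=\sup_\varphi\ \inf_{\text{compatible laws}}\mathbb E\,\Delta_g(\varphi(\tilde m_g)),
\qquad V=\frac1Q\sum_g V_g.
$$
Keeping the status quo shows that $V_g\ge0$.

Let $\mathcal P$ be the set of $\ell$-Lipschitz functions $p:\Pi\to\mathbb R$ with $p(\mathbf0)=0$. We call these functions *prices*.

**Theorem 1 (Sharp maximin rule).** Under Assumptions 1 and 2, $V_g=\max_{p_0,p_1\in\mathcal P}S_g(p_0,p_1)$, where
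$$
S_g(p_0,p_1)=\mathbb E\,\Phi(G_g-p_0-p_1)-\sum_w\mathbb E\,\Phi(L_{gw}-p_w).
$$
For maximizing prices, any measurable selection from $\operatorname{argmax}_\pi\{G_g(\pi)-p_0(\pi)-p_1(\pi)\}$ is a maximin rule.

The criterion compares the best apparent gain, net of prices, with what extrapolation error alone could produce at the same prices. By Assumption 2, placebo losses can replace $L_{gw}$ in this comparison.

**Example 1.** Let $\Pi=\{\mathbf0,\mathbf1\}$ and $c_g=\bar c$. Write $G=G_g(\mathbf1)$ and $L=L_{g1}(\mathbf1)$. Theorem 1 reduces to
$$
V_g=\max_{p\in\mathbb R}\{\mathbb E(G-p)_+-\mathbb E(L-p)_+\}.
$$
A safe improvement exists exactly when $L$ fails to dominate $G$ in the increasing convex order. Two simpler approaches both fail here.

- *Subtracting the mean error is unsafe.* Suppose $G=\pm a$ with equal probability and $L=2G$. Changing the policy when $G>\mathbb EL$ loses $a/2$ on average.
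- *Subtracting the largest error is wasteful.* Suppose $G=a$, while $L=2a$ with probability $\varepsilon<1/2$ and $L=0$ otherwise. This approach gains nothing, although $V_g=(1-2\varepsilon)a$.

**Proposition 1 (Comparison with envelopes and with the oracle).** Suppose Assumptions 1 and 2 hold.

(a) If $U_{gw}\le b_w$ almost surely for bounded nonrandom functions $b_w$, then
$$
V_g\ge\mathbb E\max_\pi\Big\{G_g(\pi)-\sum_w\int_{D_{gw}}|\pi-\tilde\pi_g|\,b_wf_g\Big\}.
$$

(b) The gap to an oracle that observes both potential outcome curves satisfies
$$
0\le\mathbb E\,\Phi(\Delta_g)-V_g\le\sum_w\mathbb E\int_{D_{gw}}|U_{gw}-\mathbb EU_{gw}|\,f_g.
$$

Apart from the choice of anchor, the ZBI criterion has the form in (a), with $b_w$ equal to a reference trend plus $\lambda|x-c_g|$. The price rule guarantees at least as much as every valid envelope of this kind. In (b), the mean absolute deviation of the trends takes the place of their worst-case range. The gap is zero when trends are exactly parallel.

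**Remark 1.** The two models can be combined. Suppose $U_{gw}$ is only known to be within $\lambda|x-c_g|$ of a function with the placebo distribution. The worst perturbation is then $\lambda|x-c_g|$ itself. Theorem 1 applies with placebo losses after subtracting $\lambda\int_{\mathcal W}|\pi-\tilde\pi_g||x-c_g|f_g$ from $G_g$.

## 4 Learning policies from data

### 4.1 Estimating gains and placebo losses

For the procedure and for Theorems 2 and 3, we take $\Pi$ to be finite. An infinite class is replaced by a finite $n^{-1/2}$-net containing $\mathbf0$, $\mathbf1$ and the status quo policies. Since $\Delta_g$ is $2\ell$-Lipschitz, this lowers $V$ by at most $2\ell n^{-1/2}$. It increases none of the error terms below.

The contrasts are linear in the curve: $\Gamma_{gw}(\pi;u)=\int\psi_{gw\pi}u$, where
$$
\psi_{gw\pi}=\frac1h\Big(\int_{D_{gw}}|\pi-\tilde\pi_g|f_g\Big)1_{A_{gw}}-|\pi-\tilde\pi_g|f_g1_{D_{gw}}.
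$$
For any group $r$, an unbiased estimator of $\Gamma_{gw}(\pi;\tilde m_r)$ is
$$
\hat\Gamma^r_{gw}(\pi)=\frac1n\sum_{i=1}^n\frac{Y_{ri}\,\psi_{gw\pi}(X_{ri})}{f_r(X_{ri})}.
$$
Let $\hat G_g$ be $\sum_w\hat\Gamma^g_{gw}$ truncated to $[-2,2]$. Let $\hat L^r_{gw}$ be $\hat\Gamma^r_{gw}$ truncated in the same way.

### 4.2 Estimating the prices

Before seeing outcomes, partition the targets into $J$ nonempty blocks $\mathcal B_1,\dots,\mathcal B_J$, for instance by cutoff. A *price array* $\mathbf p=(p_{gw})$ has entries in $\mathcal P$ that depend on $g$ only through its block. Define
$$
\hat S(\mathbf p)=\frac1Q\sum_g\Big\{\Phi(\hat G_g-p_{g0}-p_{g1})-\sum_w\frac1k\sum_{r\in\mathcal R_w}\Phi(\hat L^r_{gw}-p_{gw})\Big\}.
$$

**Algorithm 1.** Find a price array $\hat{\mathbf p}$ that maximizes $\hat S$. If $\hat S(\hat{\mathbf p})$ exceeds the margin $t$ in (2), assign
$$
\hat\pi_g\in\operatorname{argmax}_\pi\{\hat G_g(\pi)-\hat p_{g0}(\pi)-\hat p_{g1}(\pi)\}
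$$
to each target group. Otherwise, keep the status quo in all groups.

### 4.3 Choosing the margin

Let $N(\varepsilon)$ be the largest number of policies in $\Pi$ whose pairwise $L^1$ distances exceed $\varepsilon$. For $q\ge1$, define
$$
\overline{\mathcal E}(q)=\inf_{i_0\ge0}\Big\{2^{-i_0}+\frac1{\sqrt q}\sum_{i=1}^{i_0}2^{-i}\sqrt{N(2^{-i})}\Big\},
$$
where $i_0$ ranges over integers. With independent uniform signs $\chi_i$, let
$$
\mathfrak R_n=\sup_{x_1,\dots,x_n\in\mathcal W}\mathbb E\max_{\pi}\Big|\frac1n\sum_i\chi_i\pi(x_i)\Big|,
\qquad
\nu_n=\sqrt{\frac{\kappa}{nh}}+4\kappa^2\mathfrak R_n.
$$
For an error probability $\delta\in(0,1)$, set
$$
t=140\,\ell\,\overline{\mathcal E}(q)+4\nu_n+20\sqrt{\frac{\log(1/\delta)}q},
\qquad q=\min\{k,Q/J\}.\tag{2}
$$
Every quantity in (2) is known from the design and the policy class. For cutoff rules, $t=O(q^{-1/2}+n^{-1/2})$.

## 5 Theoretical guarantees

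### 5.1 Performance relative to the status quo

**Theorem 2 (Finite-sample safety).** Under Assumptions 1 and 2, with probability at least $1-\delta$,
$$
\Delta(\hat{\boldsymbol\pi})\ge\max\{0,\ \hat S(\hat{\mathbf p})-t\}.
$$
This remains true if $\hat{\mathbf p}$ is any data-dependent price array.

The guarantee concerns the realized gain in the $Q$ groups at hand. A poor choice of blocks, or a failure to find the global maximum, cannot compromise it.

### 5.2 Performance relative to the maximin rule

We measure the *regret* of a procedure by $V-\mathbb E\Delta(\hat{\boldsymbol\pi})$. Sharing prices has a cost when the groups in a block differ in distribution. Let $W_1$ be the 1-Wasserstein distance between laws under the norm $\|\cdot\|$, and put
$$
\mathsf d(g,g')=W_1(G_g,G_{g'})+\sum_wW_1(L_{gw},L_{g'w}),
\qquad
\omega=\max_j\max_{g,g'\in\mathcal B_j}\mathsf d(g,g').
$$

**Theorem 3 (Regret bound).** Under Assumptions 1 and 2, Algorithm 1 satisfies
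$$
V-\mathbb E\Delta(\hat{\boldsymbol\pi})\le2\omega+3t.
$$
Moreover, with probability at least $1-\delta$, both the conclusion of Theorem 2 and $\Delta(\hat{\boldsymbol\pi})\ge V-2\omega-2t$ hold.

### 5.3 Minimax optimality

In a *balanced design*, there are $J\ge2$ distinct cutoffs, the smallest being $\underline c$ and the largest $\bar c$. Each is shared by a cohort of $k=Q/J$ identically distributed groups. The two extreme cohorts are the references, and $f_g\equiv1$. Using the cohorts as blocks gives $\omega=0$ and $q=k$.

For such a design, define the minimax regret
$$
\mathsf R=\inf_{\hat{\boldsymbol\pi}}\ \sup\ \{V-\mathbb E\Delta(\hat{\boldsymbol\pi})\}.
$$
The supremum is over all laws for this design that satisfy Assumptions 1 and 2. The infimum is over all procedures with values in $\Pi^Q$, including randomized and unsafe ones.

Fix an interval $I=[\underline c,b)\subseteq\mathcal W$ of positive length. Call a cohort *active* if its cutoff is at least $b+h$ or equals $\bar c$. Let $\alpha$ be the fraction of cohorts that are active. Let $N_I$ be the packing number of $\Pi$ in $L^1(I)$, and define
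$$
\underline{\mathcal E}_I(k)=\sup_{0<\varepsilon\le1}\ \varepsilon\min\Big\{1,\sqrt{N_I(\varepsilon)/k}\Big\}.
$$
By *randomized cutoffs* we mean the class of all nondecreasing policies.

**Theorem 4 (Lower bounds).** In a balanced design, the following hold with a universal constant $c>0$.

(a) For every class, $\mathsf R\ge|\mathcal W|/(16\sqrt n)$.

(b) For every class of $\{0,1\}$-valued policies, $\mathsf R\ge c\,\alpha|I|\,\underline{\mathcal E}_I(k)$.

(c) For randomized cutoffs, $\mathsf R\ge c\,\alpha|I|/\log(2k)$.

In the two corollaries, implicit constants may depend on $h$, $\kappa$, $\mathcal W$, $\delta$ and the policy class. Algorithm 1 attains every upper bound.

**Corollary 1 (Minimax rates).** Consider a balanced design.

(a) For fixed $J$ and every binary class $\Pi$ of finite VC dimension,
$$
\underline{\mathcal E}_{\mathcal W}(k)+n^{-1/2}\ \lesssim\ \mathsf R\ \lesssim\ \underline{\mathcal E}_{\mathcal W}(k)\log(2k)+n^{-1/2}.
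$$

(b) If the cutoffs are equally spaced and $h\le|\mathcal W|/4$, the following rates hold uniformly in $J$, $k$ and $n$.

| Policy class | Order of $\mathsf R$ |
|---|---|
| Cutoff rules | $k^{-1/2}+n^{-1/2}$ |
| Binary rules with at most $s\ge3$ switch points | $k^{-1/s}+n^{-1/2}$ |
| Randomized cutoffs | $1/\log(2k)+n^{-1/2}$ |

For these classes, insisting on safety costs only a constant factor in minimax regret. The choice of class matters much more. Even depth-two trees in the score, which have three switch points, cannot be learned at the parametric rate. The first and last rows also show that randomization can raise the maximin value, but that no procedure can capture the increase at a uniform polynomial rate.

Tied cutoffs are not needed if the distributions vary continuously with the cutoff.

**Corollary 2 (Distinct cutoffs).** Let $\Pi$ be the cutoff rules, and suppose that Assumptions 1 and 2 hold and $\mathsf d(g,g')\le H|c_g-c_{g'}|$. Form blocks by dividing $[\underline c,\bar c]$ into $\lceil Q^{1/3}\rceil$ equal intervals. Then
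$$
V-\mathbb E\Delta(\hat{\boldsymbol\pi})\lesssim(1+H)Q^{-1/3}+k^{-1/2}+n^{-1/2}.
$$
For any fixed $H>0$ and $h\le|\mathcal W|/4$, the exponent $1/3$ cannot be improved uniformly over designs, however large $k$ and $n$ are.

The algorithm does not use $H$, and it remains safe when this condition fails.

## 6 Concluding remarks

With many groups, placebo comparisons can replace analyst-specified Lipschitz constants. The right object to estimate is a price on policies. It attains the sharp maximin value, and the difficulty of learning it is governed by the entropy of the policy class.

The results have several limits. Assumption 2 concerns unobserved curves and requires substantive justification. The margin (2) has conservative constants and would be uninformative for the 23 departments studied by ZBI. We assume known score densities and do not provide a polynomial-time method for maximizing $\hat S$.

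Sharpness is also relative to our assumptions. Further restrictions on the missing curves, such as continuity or a known range, preserve safety but may raise the maximin value. Finally, a logarithmic gap remains in Corollary 1(a), including for rules with two switch points.

## Appendix: Proofs and derivations

### A.1 Proof of Theorem 1

Fix $g$ and a rule $\varphi$, and write $\pi^\varphi=\varphi(\tilde m_g)$. The expectation $\mathbb EG_g(\pi^\varphi)$ is the same under every compatible law.

Fix $w$. On the Polish space $\Pi\times\{u\in L^1(D_{gw}):|u|\le2\}$, the function
$$
\Lambda(\pi,u)=\int_{D_{gw}}|\pi-\tilde\pi_g|\,uf_g
$$
is bounded and continuous. We apply Kantorovich duality (Villani, 2009, Theorem 5.10). It says that the maximum of $\mathbb E\Lambda(\pi^\varphi,U_{gw})$ over couplings is attained. It also says that this maximum equals the infimum of $\mathbb Ep(\pi^\varphi)+\mathbb Ev(U_{gw})$ over bounded continuous $p,v$ with $p(\pi)+v(u)\ge\Lambda(\pi,u)$.

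Given a feasible pair, first replace $p$ by $\sup_u\{\Lambda(\cdot,u)-v(u)\}$, which is $\ell$-Lipschitz. Then replace $v(u)$ by $\Phi(\Lambda(\cdot,u)-p)$. Both steps preserve feasibility and do not increase the objective. Shifting by a constant gives $p(\mathbf0)=0$. Hence
$$
\max_{\text{couplings}}\mathbb EL_{gw}(\pi^\varphi)=\inf_{p\in\mathcal P}\{\mathbb Ep(\pi^\varphi)+\mathbb E\Phi(L_{gw}-p)\}.
$$

A single compatible law attains the maxima for both values of $w$. To construct it, draw $\tilde m_g$. Then draw $U_{g0}$ and $U_{g1}$ independently from their conditional laws given $\pi^\varphi$ under the two optimal couplings. Finally, set $m_g(w,\cdot)=h^{-1}\int_{A_{gw}}\tilde m_g-U_{gw}$ on $D_{gw}$.

By (1), the worst-case gain of $\varphi$ is therefore
$$
\sup_{p_0,p_1\in\mathcal P}\Big\{\mathbb E(G_g-p_0-p_1)(\pi^\varphi)-\sum_w\mathbb E\Phi(L_{gw}-p_w)\Big\}.
$$
Take the supremum over $\varphi$ and interchange the two suprema. For fixed prices, a pointwise maximizer of $G_g-p_0-p_1$ is optimal. It can be chosen measurably because $\Pi$ is compact and the objective is continuous. This gives $V_g=\sup S_g$. The supremum is attained because $S_g$ is continuous and $\mathcal P$ is compact by the Arzelà–Ascoli theorem. ∎

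### A.2 Proof of Proposition 1

(a) Under every compatible law, the expression in braces is at most $\Delta_g(\pi)$. Use the rule that maximizes it.

(b) The first inequality holds because the true law is compatible. For the second, take $p_w=\mathbb EL_{gw}$, which belongs to $\mathcal P$ up to a constant that does not affect $S_g$. Put $Z_w=L_{gw}-p_w$. Then
$$
V_g\ge\mathbb E\Phi(G_g-p_0-p_1)-\sum_w\mathbb E\Phi(Z_w),
$$
$$
\mathbb E\Phi(\Delta_g)\le\mathbb E\Phi(G_g-p_0-p_1)+\sum_w\mathbb E\Phi(-Z_w).
$$
Since $0\le|\pi-\tilde\pi_g|\le1$, we have $\Phi(Z_w)+\Phi(-Z_w)\le\int_{D_{gw}}|U_{gw}-\mathbb EU_{gw}|f_g$. Subtracting the two displays completes the proof. ∎

### A.3 Lemmas for the upper bound

**Lemma 1.** Let $Z_1,\dots,Z_q$ be independent random functions on $\Pi$ with $\|Z_a\|\le2$, and let $B\ge2$. Then
$$
\mathbb E\sup_p\Big|\frac1q\sum_{a=1}^q\{\Phi(Z_a-p)-\mathbb E\Phi(Z_a-p)\}\Big|\le23B\,\overline{\mathcal E}(q),
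$$
where $p$ ranges over $B$-Lipschitz functions with $p(\mathbf0)=0$.

*Proof.* Write $N_i=N(2^{-i})$. For each $i\ge1$, fix a $2^{-i}$-net $\Pi_i$ with at most $N_i$ points. Define $p^{(i)}(\pi)$ by evaluating $p$ at a fixed nearest point of $\Pi_i$ and rounding to the nearest multiple of $B2^{-i}$. Set $p^{(0)}=0$. Since $\Pi$ has diameter at most one,
$$
\|p-p^{(i)}\|\le1.5B2^{-i}\quad(i\ge0),\qquad \|p^{(i)}-p^{(i-1)}\|\le4.5B2^{-i}\quad(i\ge1).
$$
At a point of $\Pi_i$, the difference $p^{(i)}-p^{(i-1)}$ is a multiple of $B2^{-i}$ with absolute value at most $3.5B2^{-i}$. It thus takes one of seven values. By induction, there are at most $7^{N_1+\dots+N_i}$ possible pairs $(p^{(i-1)},p^{(i)})$.

Let $F(p)$ denote the centered average in the statement. Hoeffding's lemma and the sub-Gaussian maximal inequality give
$$
\mathbb E\sup_p|F(p^{(i)})-F(p^{(i-1)})|
\le4.5B2^{-i}\sqrt{\frac{2\log14}{q}\sum_{i'\le i}N_{i'}}
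\le\frac{10.5B2^{-i}}{\sqrt q}\sum_{i'\le i}\sqrt{N_{i'}}.
$$
The sum over $i\le i_0$ is at most $21Bq^{-1/2}\sum_{i\le i_0}2^{-i}\sqrt{N_i}$. The remainder satisfies $|F(p)-F(p^{(i_0)})|\le3B2^{-i_0}$. Finally, $\overline{\mathcal E}(q)\ge1/(2\sqrt q)$, so $\mathbb E|F(0)|\le2/\sqrt q\le2B\overline{\mathcal E}(q)$. Add these bounds and minimize over $i_0$. ∎

**Lemma 2.** For every target $g$, every $w$ and every group $r$, we have $\mathbb E\|\hat\Gamma^r_{gw}-\Gamma_{gw}(\cdot\,;\tilde m_r)\|\le\nu_n$.

*Proof.* Condition on the curves and treat the two terms of $\psi_{gw\pi}$ separately.

The first term gives the sample mean of $Y1_{A_{gw}}(X)/\{hf_r(X)\}$, multiplied by a number in $[0,1]$. This mean has variance at most $\kappa/(nh)$.

The second gives the sample mean of $\pi(X)$ or $1-\pi(X)$, with weights that do not depend on $\pi$ and are bounded by $\kappa^2$. Since $\mathbf1\in\Pi$, both $\Pi$ and $\{1-\pi:\pi\in\Pi\}$ have Rademacher complexity at most $2\mathfrak R_n$. Symmetrization and the contraction principle bound the expected maximal error by $4\kappa^2\mathfrak R_n$. ∎

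### A.4 Proofs of Theorems 2 and 3

With $p,p'$ ranging over $\mathcal P$, define
$$
\begin{aligned}
e_1&=\frac1Q\sum_g\|\hat G_g-G_g\|,\\
e_2&=\frac1{Qk}\sum_{g,w}\sum_{r\in\mathcal R_w}\|\hat L^r_{gw}-L^r_{gw}\|,\\
e_3&=\frac1Q\sum_{g,w}\sup_p\Big|\frac1k\sum_{r\in\mathcal R_w}\Phi(L^r_{gw}-p)-\mathbb E\Phi(L_{gw}-p)\Big|,\\
e_4&=\frac1Q\sum_{j,w}\sup_p\Big|\sum_{g\in\mathcal B_j}\{\Phi(L_{gw}-p)-\mathbb E\Phi(L_{gw}-p)\}\Big|,\\
e_5&=\frac1Q\sum_j\sup_{p,p'}\Big|\sum_{g\in\mathcal B_j}\{\Phi(G_g-p-p')-\mathbb E\Phi(G_g-p-p')\}\Big|.
\end{aligned}
$$
Let $e=e_1+\dots+e_5$.

*Step 1: Bounding the error.* Truncation does not increase estimation error, so Lemma 2 gives $\mathbb E(e_1+e_2)\le4\nu_n$.

The function $x\mapsto x\overline{\mathcal E}(x)$ is an infimum of concave functions and is therefore concave. Also, $\overline{\mathcal E}$ is nonincreasing. Hence
$$
\frac1Q\sum_j|\mathcal B_j|\,\overline{\mathcal E}(|\mathcal B_j|)\le\overline{\mathcal E}(Q/J)\le\overline{\mathcal E}(q).
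$$
By Assumption 2, $L^r_{gw}$ has the law of $L_{gw}$. Apply Lemma 1 with $B=\ell$ to $e_3$ and $e_4$, and with $B=2\ell$ to $e_5$. Each of the three has expectation at most $46\ell\overline{\mathcal E}(q)$. In particular, $\mathbb Ee\le t$.

Changing one target group changes $e_1+e_4+e_5$ by at most $16/Q$. Changing one reference group changes $e_2+e_3$ by at most $8/k$. Even if some groups have both roles, the sum of the squared bounds is at most $512/Q+256/k\le768/q$. McDiarmid's inequality and (2) give $\Pr(e>t)\le\delta$.

*Step 2: Safety.* For any price array, let $\pi_g$ maximize $\hat G_g-p_{g0}-p_{g1}$. Adding and subtracting the prices in (1) gives
$$
\Delta_g(\pi_g)\ge\Phi(\hat G_g-p_{g0}-p_{g1})-\|\hat G_g-G_g\|-\sum_w\Phi(L_{gw}-p_{gw}).
$$
Averaging over $g$ yields $\Delta(\boldsymbol\pi)\ge\hat S(\mathbf p)-(e_1+e_2+e_3+e_4)$, simultaneously for all arrays.

If the algorithm changes the policy, its gain is thus at least $\hat S(\hat{\mathbf p})-e$, and $\hat S(\hat{\mathbf p})>t$. Otherwise its gain is $0\ge\hat S(\hat{\mathbf p})-t$. On the event $e\le t$, this proves Theorem 2.

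*Step 3: Regret.* Step 2 shows that $\Delta(\hat{\boldsymbol\pi})\ge\hat S(\hat{\mathbf p})-\max\{e,t\}$ always.

Choose a representative $g_j$ in each block, and give the whole block its optimal prices from Theorem 1. Call the resulting array $\mathbf p^*$. Uniformly in the prices, $|S_g-S_{g_j}|\le\mathsf d(g,g_j)\le\omega$ for $g\in\mathcal B_j$. Hence $S_g(p^*_{g0},p^*_{g1})\ge V_{g_j}-\omega\ge V_g-2\omega$, and
$$
\hat S(\hat{\mathbf p})\ge\hat S(\mathbf p^*)\ge V-2\omega-e.
$$
It follows that $\Delta(\hat{\boldsymbol\pi})\ge V-2\omega-e-\max\{e,t\}$. Both claims of Theorem 3 now follow from Step 1. ∎

### A.5 A lemma for the lower bounds

A lower bound must control both the true gain of any procedure and the maximin value, which involves an unknown worst-case coupling. We use a minimum-weight matching to make the true coupling the worst one for a suitable rule. In this subsection, norms and inner products are taken over $I$.

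**Lemma 3.** Consider a balanced design. Let $M\ge2$ be even, and let $\beta_1,\dots,\beta_M:I\to\{0,1\}$ have pairwise $L^1$ distances at least $\varepsilon>0$. Suppose that for some $\gamma>0$, $K\ge1$ and function $\pi_\circ$:

(i) there are policies $\pi_a\in\Pi$ with $\pi_a=\pi_\circ+\gamma\beta_a$ on $I$;

(ii) $\langle\pi-\pi',\beta_a-\beta_{a'}\rangle\le K\gamma\|\beta_a-\beta_{a'}\|_1$ for all $a,a'$ and all $\pi,\pi'\in\Pi$.

Then
$$
\mathsf R\ge\frac{\alpha\gamma\varepsilon}{288K}\min\{1,\sqrt{M/k}\}.
$$

*Proof.* Pair the functions by a perfect matching of minimum total $L^1$ distance. Denote the pairs by $(\beta_i^+,\beta_i^-)$ for $i\le M/2$, and the corresponding policies by $\pi_i^\pm$. Let $\varepsilon_i=\|\beta_i^+-\beta_i^-\|_1$, with average $\bar\varepsilon\ge\varepsilon$. Extend the $\beta$'s by zero outside $I$, and put
$$
\eta=\frac{\min\{1,\sqrt{M/k}\}}{18K}.
$$

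*Step 1: The models.* Index the models by signs $\sigma_{ji}$, one for each active cohort $j$ and pair $i$. A group in active cohort $j$ draws:

- an index $i$, uniformly;
- $\theta\in\{1/4,3/4\}$, with conditional mean $1/2+\eta\sigma_{ji}$;
- $\beta$, equal to $\beta_i^+$ with conditional probability $\theta-\eta\sigma_{ji}$ and to $\beta_i^-$ otherwise.

Its curves are
$$
m(0,\cdot)=-\tfrac14\{\theta\beta_i^++(1-\theta)\beta_i^-\},\qquad m(1,\cdot)=-\tfrac14\beta.
$$
Given $i$, the function $\beta$ is uniform on its pair. It is therefore uniform on all $M$ functions, whatever the signs. The observed curve determines $(i,\theta)$ and is determined by it.

An inactive group has $m(1,\cdot)=-\beta/4$ with $\beta$ uniform. Its control curve is $-1/2-U$ on $D_{g0}$ and $-1/2$ elsewhere. Here $U$ is an independent copy of $T_{g0}\tilde m_r$ for $r\in\mathcal R_0$, so $|U|\le1/4$. In all groups, outcomes equal their means.

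These models satisfy Assumption 2. Treated curves have the same law in all groups. Control trends of inactive groups have the required law by construction. For an active group, either $D_{g0}$ is empty, or $A_{g0}\cup D_{g0}$ is disjoint from $I$. In the latter case its control trend and the placebo trend are both zero.

Treatment effects in inactive groups are nonnegative. The constant rule $\mathbf1$ is thus optimal for them, and its expected gain is the same under every compatible law. These groups contribute nonnegative regret.

For an active group,
$$
\mathbb E\{\Delta_g(\pi)\mid i,\theta\}=\tfrac\eta4\,\sigma_{ji}\langle\pi,\beta_i^+-\beta_i^-\rangle.\tag{3}
$$

*Step 2: The maximin value.* Consider the rule that plays $\pi_i^+$ when $\sigma_{ji}=1$ and $\pi_i^-$ otherwise. We claim that the true law is a worst case for this rule. Its control loss is zero. Its treated loss is one quarter of
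$$
\langle\pi_a,\beta\rangle=\langle\pi_\circ,\beta\rangle+\tfrac\gamma2\big(\|\beta_a\|_1+\|\beta\|_1-\|\beta_a-\beta\|_1\big),
$$
where $\pi_a$ is the policy played. A worst coupling is therefore one that minimizes $\mathbb E\|\beta_a-\beta\|_1$.

The played function $\beta_a$ is uniform on a set $\mathcal F$ containing one member of each pair, while $\beta$ is uniform on $\mathcal F\cup\mathcal F^c$. By Kantorovich–Rubinstein duality, the minimal expected distance is half the transport distance between the uniform laws on $\mathcal F$ and $\mathcal F^c$. By Birkhoff's theorem, the latter is attained by a bijection. Every such bijection is a perfect matching, so our pairing is optimal. The minimum is therefore $\bar\varepsilon/2$, which the true coupling attains. This proves the claim.

Consequently $V_g$ is at least the true expected gain of this rule. Let $\mathbb E_\sigma$ denote averaging over independent uniform signs. By (3),
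$$
\mathbb E_\sigma V_g\ge\frac\eta8\cdot\frac2M\sum_i\langle\pi_i^+-\pi_i^-,\beta_i^+-\beta_i^-\rangle=\frac{\eta\gamma\bar\varepsilon}8.\tag{4}
$$

*Step 3: The gain of any procedure.* We may give the procedure all observed curves, since it can simulate the samples from them. The laws of the observed curves of inactive groups do not depend on the signs.

Fix a group $g$ in active cohort $j$. Condition on its index being $i$, and on all signs other than $\sigma_{ji}$. The Kullback–Leibler divergence between sign variables with means $\pm x$ is
$$
x\log\frac{1+x}{1-x}\le\frac{8x^2}3\qquad(0\le x\le1/2).\tag{5}
$$
Taking $x=4\eta$ shows that each observation of $\theta$ in pair $i$ contributes at most $43\eta^2$. The divergence between the two possible laws of the data is at most
$$
43\eta^2\{1+2(k-1)/M\}\le129\eta^2\max\{1,k/M\}.
$$
By Pinsker's inequality and the choice of $\eta$, their total variation distance is at most $1/(2K)$.

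In each model, the group's $\beta$ is independent of the data given $(i,\theta)$. Hence (3) applies to $\hat\pi_g$. By (ii), $\langle\hat\pi_g,\beta_i^+-\beta_i^-\rangle$ lies in an interval of length $K\gamma\varepsilon_i$. Averaging over $\sigma_{ji}$ and then over the conditioning variables gives
$$
\mathbb E_\sigma\mathbb E\Delta_g(\hat\pi_g)\le\frac\eta4\cdot\frac12\cdot\frac1{2K}\cdot K\gamma\bar\varepsilon=\frac{\eta\gamma\bar\varepsilon}{16}.\tag{6}
$$
Subtract (6) from (4) and average over groups. The regret averaged over the signs is at least $\alpha\eta\gamma\varepsilon/16$, so the same is true in at least one model. ∎

### A.6 Proof of Theorem 4

(a) Let $\eta=1/(4\sqrt n)$. Each group draws an independent uniform sign $\sigma_g$ and has $m_g(0,\cdot)=0$ and $m_g(1,\cdot)=\eta\sigma_g$. Outcomes take values $\pm1$.

All trends vanish, and the observed curve reveals $\sigma_g$. Hence $V_g=\eta|\mathcal W|/2$. By (5), the divergence between the data laws under $\sigma_g=\pm1$ is at most $1/6$, so their total variation distance is below $1/2$. Any procedure therefore has
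$$
\mathbb E\Delta_g(\hat\pi_g)=\eta\,\mathbb E\Big[\sigma_g\int_{\mathcal W}\hat\pi_g\Big]\le\eta|\mathcal W|/4.
$$

(b) For binary policies, Lemma 3 applies with $\beta_a=\pi_a|_I$, $\pi_\circ=0$ and $\gamma=K=1$.

If $\varepsilon<|I|$, then $N_I(\varepsilon)\ge2$. Take a largest packing, discarding one element if its size is odd. This leaves $M\ge N_I(\varepsilon)/2$ elements and gives the required bound for this $\varepsilon$.

If $\varepsilon\ge|I|$, then $N_I(\varepsilon)=1$, and the corresponding term of $\underline{\mathcal E}_I(k)$ is at most $k^{-1/2}$. Apply the lemma to $\mathbf0$ and $\mathbf1$, whose distance is $|I|$.

(c) Let $d=8\lceil\log_2(2k)\rceil$. The Varshamov–Gilbert lemma (Tsybakov, 2009, Lemma 2.9) gives at least $2^{d/8}$ words in $\{0,1\}^d$ with pairwise Hamming distances at least $d/8$. Keep $M=2k$ of them.

Divide $I$ into $2d$ equal cells. For a word $z$, let $\beta_z$ take the values $z_l$ and $1-z_l$ on cells $2l-1$ and $2l$. These functions have pairwise distances at least $\varepsilon=|I|/8$.

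Put $\gamma=1/(2d)$, and let $\pi_\circ=(l-1)\gamma$ on cell $l$. Then $\pi_\circ+\gamma\beta_z$ is nondecreasing with values in $[0,1]$. Extending it by one to the right of $I$ verifies (i).

The difference $\beta_z-\beta_{z'}$ integrates to zero over each pair of cells. Its integral over any interval $[x,b)$ is therefore at most $\gamma|I|$ in absolute value. Every nondecreasing policy is a mixture of cutoff rules, so
$$
\langle\pi-\pi',\beta_z-\beta_{z'}\rangle\le2\gamma|I|\le16\gamma\|\beta_z-\beta_{z'}\|_1.
$$
Thus (ii) holds with $K=16$, and Lemma 3 gives the result. ∎

### A.7 Proofs of the corollaries

*Corollary 1.* A class of VC dimension $v$ has $\mathfrak R_n\lesssim\sqrt{v/n}$ (Wainwright, 2019, Section 5.3). Randomized cutoffs have the same $\mathfrak R_n$ as cutoff rules, because they are mixtures of them. For all the classes considered, Theorem 3 and the discretization in Section 4.1 give
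$$
\mathsf R\lesssim\overline{\mathcal E}(k)+n^{-1/2}.
$$

(a) The lower bound is Theorem 4 with $I=\mathcal W$ and $\alpha\ge1/J$.

For the upper bound, let $i_0\ge0$ be the largest integer with $N(2^{-i_0})\le k$ and $4^{i_0}\le k$. Each of the $i_0$ terms $2^{-i}\sqrt{N(2^{-i})/k}$ is at most $\underline{\mathcal E}_{\mathcal W}(k)$. By maximality, either $N(2^{-i_0-1})>k$ or $2^{-i_0-1}<k^{-1/2}$. In both cases $2^{-i_0-1}\le\underline{\mathcal E}_{\mathcal W}(k)$. Hence
$$
\overline{\mathcal E}(k)\le(2+\tfrac12\log_2k)\,\underline{\mathcal E}_{\mathcal W}(k).
$$

(b) Let $I$ be the first quarter of $\mathcal W$, so that $\alpha\ge1/2$. Placing the switch points on a grid shows that $N(\varepsilon)$ and $N_I(\varepsilon)$ have order $\varepsilon^{-s}$, with $s=1$ for cutoff rules. Substitution shows that both $\overline{\mathcal E}(k)$ and $\underline{\mathcal E}_I(k)$ have order $k^{-1/2}$ when $s=1$ and $k^{-1/s}$ when $s\ge3$.

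A nondecreasing policy is within $2/d$ in $L^1$ of one of at most $4^d$ staircases on a $d\times d$ grid. Thus $\log N(\varepsilon)\lesssim1/\varepsilon$. Taking $2^{i_0}$ to be a small multiple of $\log(2k)$ gives $\overline{\mathcal E}(k)\lesssim1/\log(2k)$. Theorem 4 supplies all the lower bounds. ∎

*Corollary 2.* After empty blocks are dropped, $\omega\le HQ^{-1/3}$ and $Q/J\ge Q^{2/3}/2$. The upper bound follows from Theorem 3.

For the lower bound, let $Q=J^3$ and $f_g\equiv1$, and let $I$ be the first quarter of $\mathcal W$. Divide the upper half of $\mathcal W$ into $Q$ equal cells and place a target cutoff at each midpoint. Every target cutoff is then at least $b+h$. Also divide this half into $J$ equal intervals. On each interval, let $\tau$ be the tent function that is zero at the ends and one at the center. The average of $\tau(c_g)$ is at least $1/2$.

Use the active-group construction of Lemma 3 with $M=2$, $\beta^+=1_I$, $\beta^-=0$ and one sign per interval. In group $g$, replace $\eta$ by
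$$
\eta_g=c_0\tau(c_g)/J,\qquad c_0=\min\{H,1/18\}.
$$
Take the references to be separate from the targets. Their observed curves are $-\beta/4$ with $\beta$ uniform in $\mathcal R_1$, and zero in $\mathcal R_0$. Assumption 2 holds, and the references carry no information about the signs.

The loss distributions are the same in all targets, and $G_g(\pi)=\theta\int_I\pi/4$. The mean of $\theta$ is a $4c_0/|\mathcal W|$-Lipschitz function of the cutoff. Hence $\mathsf d(g,g')\le c_0|c_g-c_{g'}|/4\le H|c_g-c_{g'}|$.

Each sign affects $J^2$ groups. Changing it gives divergence at most $43c_0^2$ and total variation distance below $1/2$. Thus (4) and (6) hold with $\eta_g$ in place of $\eta$, $\gamma=K=1$ and $\bar\varepsilon=|I|$. The regret averaged over the signs is at least
$$
\frac1Q\sum_g\frac{\eta_g|I|}{16}\ge\frac{c_0|I|}{32}\,Q^{-1/3}.\qquad\blacksquare
$$
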